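# Forgetting of the initial distribution for non-ergodic hidden Markov chains: a proof by signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassiat, Landelle and Moulines showed that the filter of a possibly non-ergodic hidden Markov model forgets its initial distribution, pathwise and in expectation, under a local Doeblin condition. We give a simpler proof of both theorems, with the same hypotheses and conclusions. It uses one copy of the hidden chain, with no coupling and no expansion of products of kernels. At each step, the sign of one real number determines whether the Doeblin part of the kernel may be discarded from an upper bound or from a lower bound, and one of these two bounds suffices.

## 1. Introduction and notations

A hidden Markov model describes a Markov chain $\{X_k\}_{k\ge0}$, with transition kernel $Q$ on a measurable space $(\mathsf X,\mathcal X)$, that is seen only through observations in a space $(\mathsf Y,\mathcal Y)$. Let $g(x,y)$ be the likelihood of the observation $y$ in the state $x$, and let $\mathbb E_\nu$ denote expectation for the chain with initial distribution $\nu$. Given $y_{0:n}=(y_0,\dots,y_n)$, the filter is the probability measure

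$$
\phi_{\nu,n}[y_{0:n}](A)=\frac1{Z_\nu}\,\mathbb E_\nu\Big[\mathbf 1_A(X_n)\prod_{k=0}^n g(X_k,y_k)\Big],
\qquad
Z_\nu=\mathbb E_\nu\Big[\prod_{k=0}^n g(X_k,y_k)\Big].
$$

Let $\{Y_k\}_{k\ge0}$ be any $\mathsf Y$-valued process, defined under a probability $\mathbb P_\star$. It need not come from the model. The forgetting problem asks whether $\|\phi_{\nu,n}[Y_{0:n}]-\phi_{\nu',n}[Y_{0:n}]\|_{\mathrm{TV}}$ tends to zero, where $\|\sigma\|_{\mathrm{TV}}=\sup_A|\sigma(A)|$.

When $Q$ is uniformly mixing, exponential forgetting follows from contraction of the Hilbert metric [1] or from the Dobrushin coefficient [5]. Non-ergodic signals observed in small noise were treated in [2] and [14].

Mixing was localized to subsets of the state space by Kleptsyna and Veretennikov [12] and by Douc, Fort, Moulines and Priouret [7]. Gassiat, Landelle and Moulines [10] let these subsets move with the observations, and obtained the theorems for non-ergodic chains that we reprove here. We follow the statements of [10]; the journal version, written with Douc, is [8]. The proof in [10] represents the difference of two filters by a pair of chains on $\mathsf X\times\mathsf X$ and splits each transition of the pair into two parts. It then expands the product into $2^n$ terms and cancels all but one of them by symmetry.

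Other approaches lead to related results under different assumptions. Douc, Moulines and Ritov [9] couple two copies of the chain conditioned on the observations. Weighted norms and Lyapunov functions are used in [11] and [6]. Del Moral and Gerber [4] derive forgetting for unstable dynamics from conditions that are uniform in time, whereas the hypotheses of [10] concern only time averages.

Our proof stays on $\mathsf X$. The difference of the two filters is the last term of a linear recursion for signed measures. The Doeblin part of each kernel contributes a real multiple of a positive measure to this recursion. If the multiple is nonpositive, it can be dropped from an upper bound. If it is positive, it can be dropped after exchanging $\nu$ and $\nu'$. Every step thus helps one of the two orderings, so one ordering receives at least half of the total contraction. A bound for that ordering is enough, because the difference has total mass zero.

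We have not found this use of signs in the literature. The other ingredients are known. Removing a rank-one minorant from a kernel is the classical idea of Doeblin and of Nummelin's splitting [13]. Signed measures replace couplings in, for example, the treatment of Harris's theorem in [3]. The lower bound on $Z_\nu$ and the idea of counting exits from the Doeblin sets come from [7, 10], and we prove them again below. No outside result is used in the proofs of the theorems.

Section 2 gives the assumptions and derives the theorems from two propositions. Section 3 contains an illustration, and Section 4 proves the propositions.

## 2. Main results

The following definition and assumptions are those of [10].

**Definition 1 (LD-set function).** A map $\mathsf C:\mathsf Y\to\mathcal X$ is a *local Doeblin set function* if, for each $(y,y')$, there are numbers $0<\varepsilon^-_{\mathsf C}(y,y')\le\varepsilon^+_{\mathsf C}(y,y')<\infty$ and a measure $\lambda_{y,y'}$ such that

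$$
\varepsilon^-_{\mathsf C}(y,y')\,\lambda_{y,y'}(A)\le Q(x,A)\le\varepsilon^+_{\mathsf C}(y,y')\,\lambda_{y,y'}(A)
\tag{1}
$$

for all $x\in\mathsf C(y)$ and all measurable $A\subset\mathsf C(y')$.

Put $\Upsilon(y)=\sup_{x\in\mathsf X}g(x,y)$.

* **(H1)** The likelihood $g$ is positive everywhere.
* **(H2)** For each $\eta>0$ there is an LD-set function $\mathsf C_\eta$ such that $g(x,y)\le\eta\Upsilon(y)$ whenever $x\notin\mathsf C_\eta(y)$.

For an LD-set function $\mathsf C$, set

$$
\Phi_{\nu,\mathsf C}(y,y')=\mathbb E_\nu\big[g(X_0,y)g(X_1,y')\mathbf 1_{\mathsf C(y')}(X_1)\big],
\qquad
\Psi_{\mathsf C}(y,y')=\int_{\mathsf C(y')}g(x,y')\,\lambda_{y,y'}(dx).
$$

With $\rho_\eta=1-(\varepsilon^-_{\mathsf C_\eta}/\varepsilon^+_{\mathsf C_\eta})^2$ and $\alpha\in(0,1)$, set

$$
\Lambda_\eta(y_{0:n},\alpha)=\max\Big\{\prod_{k\in J}\rho_\eta(y_{k-1},y_k)\;:\;J\subset\{1,\dots,n\},\ |J|\ge\alpha n\Big\}.
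$$

For the next three statements, assume (H1) and (H2). Fix $\eta\in(0,1)$, $n\ge1$, two initial distributions $\nu,\nu'$, and a sequence $y_{0:n}$ with every $\Upsilon(y_k)$ finite. Write

$$
g_k=g(\cdot,y_k),\qquad D_k=\mathsf C_\eta(y_k),\qquad
\kappa_k=1-\frac{\varepsilon^-_{\mathsf C_\eta}}{\varepsilon^+_{\mathsf C_\eta}}(y_{k-1},y_k),
$$

so that $0\le\kappa_k\le\rho_\eta(y_{k-1},y_k)$. With $L_k(x,dx')=Q(x,dx')g_k(x')$, define finite signed measures by

$$
\sigma_0(dx)=g_0(x)\Big(\frac{\nu(dx)}{Z_\nu}-\frac{\nu'(dx)}{Z_{\nu'}}\Big),
\qquad
\sigma_k=\sigma_{k-1}L_k\quad(1\le k\le n).
$$

The constants $Z_\nu,Z_{\nu'}$ are those of the final time $n$. Hence

$$
\sigma_n=\phi_{\nu,n}[y_{0:n}]-\phi_{\nu',n}[y_{0:n}].
$$

The first proposition is the sign argument, and the second is the lower bound of [10]. Both are proved in Section 4.

**Proposition 2.** *Let $S\subset\{1,\dots,n\}$ be such that $\sigma_{k-1}(D_{k-1})\le0$ for every $k\in S$. Let $J$ be the random set of those $k\in S$ for which $X_{k-1}\in D_{k-1}$ and $X_k\in D_k$. Then*

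$$
\|\sigma_n\|_{\mathrm{TV}}\le\frac1{Z_\nu}\,\mathbb E_\nu\Big[\prod_{k=0}^n g_k(X_k)\prod_{k\in J}\kappa_k\Big].
$$

**Proposition 3.** *For every LD-set function $\mathsf C$,*

$$
Z_\nu\ge\Phi_{\nu,\mathsf C}(y_0,y_1)\prod_{k=2}^n(\varepsilon^-_{\mathsf C}\Psi_{\mathsf C})(y_{k-1},y_k).
$$

Together they give a deterministic estimate. It involves the quantity

$$
B_n=\frac{\prod_{k=0}^n\Upsilon(y_k)}{\min\{\Phi_{\nu,\mathsf C},\Phi_{\nu',\mathsf C}\}(y_0,y_1)\,\prod_{k=2}^n(\varepsilon^-_{\mathsf C}\Psi_{\mathsf C})(y_{k-1},y_k)}\in(0,\infty],
$$

which does not depend on $\eta$.

**Theorem 4.** *For every $\alpha\in(0,1)$ and every LD-set function $\mathsf C$,*

$$
\big\|\phi_{\nu,n}[y_{0:n}]-\phi_{\nu',n}[y_{0:n}]\big\|_{\mathrm{TV}}
\le\Lambda_\eta(y_{0:n},\alpha)^{1/2}+\eta^{(1-\alpha)n/4}B_n .
\tag{2}
$$

*Proof.* Let $S$ be as in Proposition 2 and let $\ell\ge0$. Denote by $\Gamma(S)$ the largest value of $\prod_{k\in I}\kappa_k$ over the sets $I\subset S$ with $|S\setminus I|\le\ell$.

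Let $N$ be the number of $k\in\{0,\dots,n\}$ with $X_k\notin D_k$. Each such time removes at most two indices from $J$. So if $N\le\ell/2$, then $\prod_{k\in J}\kappa_k\le\Gamma(S)$. If $N>\ell/2$, then (H2) gives $\prod_k g_k(X_k)\le\eta^{\ell/2}\prod_k\Upsilon(y_k)$. Proposition 2 therefore yields

$$
\|\sigma_n\|_{\mathrm{TV}}\le\Gamma(S)+\frac{\eta^{\ell/2}}{Z_\nu}\prod_{k=0}^n\Upsilon(y_k).
\tag{3}
$$

Now take $\ell=(1-\alpha)n/2$, and partition $\{1,\dots,n\}$ into

$$
S=\{k:\sigma_{k-1}(D_{k-1})\le0\},\qquad S'=\{k:\sigma_{k-1}(D_{k-1})>0\}.
$$

Exchanging $\nu$ and $\nu'$ changes the sign of every $\sigma_k$. Thus (3) also holds with $(S',\nu')$ in place of $(S,\nu)$.

Removing at most $\ell$ indices from each of $S$ and $S'$ leaves at least $\alpha n$ indices in all, so

$$
\Gamma(S)\,\Gamma(S')\le\Lambda_\eta(y_{0:n},\alpha).
$$

One of the two factors is therefore at most $\Lambda_\eta(y_{0:n},\alpha)^{1/2}$. Use the corresponding version of (3), and bound its denominator by Proposition 3. ∎

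We now evaluate (2) along the process $\{Y_k\}$. The next two statements are the pathwise theorem and the theorem in expectation of [10]. Write

$$
d_n=\big\|\phi_{\nu,n}[Y_{0:n}]-\phi_{\nu',n}[Y_{0:n}]\big\|_{\mathrm{TV}} .
$$

**Theorem 5.** *Assume (H1) and (H2). Suppose that, for some LD-set function $\mathsf C$ and some constant $M>0$, the following hold $\mathbb P_\star$-a.s.:*

$$
\liminf_{n\to\infty}\frac1n\sum_{k=2}^n\log\varepsilon^-_{\mathsf C}(Y_{k-1},Y_k)>-M,
\tag{4}
$$

$$
\limsup_{n\to\infty}\frac1n\sum_{k=0}^n\log\Upsilon(Y_k)<M,
\tag{5}
$$

$$
\liminf_{n\to\infty}\frac1n\sum_{k=2}^n\log\Psi_{\mathsf C}(Y_{k-1},Y_k)>-M.
\tag{6}
$$

*Suppose also that, for all $\eta>0$ and $\alpha\in(0,1)$,*

$$
\limsup_{n\to\infty}\frac1n\log\Lambda_\eta(Y_{0:n},\alpha)<0\qquad\mathbb P_\star\text{-a.s.}
\tag{7}
$$

*If $\nu Q(\mathsf C(Y_1))>0$ and $\nu'Q(\mathsf C(Y_1))>0$ $\mathbb P_\star$-a.s., then*

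$$
\limsup_{n\to\infty}\frac1n\log d_n<0\qquad\mathbb P_\star\text{-a.s.}
$$

*Proof.* All assertions below hold almost surely. By (5), every $\Upsilon(Y_k)$ is finite. By (H1) and the assumption on $\nu,\nu'$, both $\Phi_{\nu,\mathsf C}(Y_0,Y_1)$ and $\Phi_{\nu',\mathsf C}(Y_0,Y_1)$ are positive. Hence (4)–(6) give $\limsup_n n^{-1}\log B_n\le3M$.

Apply (2) with $\alpha=1/2$ and $\eta=e^{-8(3M+1)}$. Its second term has exponential rate at most $-1$, and its first term has a negative exponential rate by (7). ∎

**Theorem 6.** *Assume (H1) and (H2), and let $\mathsf C$ be an LD-set function. Given $M_0,\dots,M_3>0$, $\delta>0$ and $\alpha\in(0,1)$, there are $\eta>0$ and $\beta\in(0,1)$ such that, for all $\nu,\nu'$ and $n$,*

$$
\mathbb E_\star[d_n]\le2\beta^n+r_0(\nu,n)+r_0(\nu',n)+\sum_{i=1}^4r_i(n),
$$

*where*

$$
\begin{aligned}
r_0(\nu,n)&=\mathbb P_\star\big(\log\Phi_{\nu,\mathsf C}(Y_0,Y_1)\le-M_0n\big),\\
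r_1(n)&=\mathbb P_\star\Big(\textstyle\sum_{k=2}^n\log\varepsilon^-_{\mathsf C}(Y_{k-1},Y_k)\le-M_1n\Big),\\
r_2(n)&=\mathbb P_\star\Big(\textstyle\sum_{k=0}^n\log\Upsilon(Y_k)\ge M_2n\Big),\\
r_3(n)&=\mathbb P_\star\Big(\textstyle\sum_{k=2}^n\log\Psi_{\mathsf C}(Y_{k-1},Y_k)\le-M_3n\Big),\\
r_4(n)&=\mathbb P_\star\big(\log\Lambda_\eta(Y_{0:n},\alpha)\ge-\delta n\big).
\end{aligned}
$$

*Proof.* The case $n=0$ is trivial. Put $M=M_0+\dots+M_3$ and $\beta=e^{-\delta/2}$, and define $\eta$ by $\eta^{(1-\alpha)/4}=\beta e^{-M}$. Outside the six events above, $B_n\le e^{Mn}$ and each term of (2) is at most $\beta^n$. On their union, use $d_n\le1$. ∎

**Remark 7.** The intermediate estimate of [10] differs from (2). It reads

$$
\|\sigma_n\|_{\mathrm{TV}}\le\Lambda_\eta(y_{0:n},\alpha)
+\frac{\eta^{\lfloor(1-\alpha)n/2\rfloor}\prod_{k=0}^n\Upsilon(y_k)^2}{(\Phi_{\nu,\mathsf C}\Phi_{\nu',\mathsf C})(y_0,y_1)\prod_{k=2}^n(\varepsilon^-_{\mathsf C}\Psi_{\mathsf C})^2(y_{k-1},y_k)},
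\tag{8}
$$

and it can give a better numerical rate. Theorems 5 and 6 do not need it, but it too follows from (3).

To see this, apply (3) to the model with kernel $Q\otimes Q$, likelihoods $g_k\otimes g_k$, sets $D_k\times D_k$, and initial distributions $\nu\otimes\nu'$ and $\nu'\otimes\nu$. The constants in (1) are squared, so $\kappa_k$ becomes $\rho_\eta(y_{k-1},y_k)$. The supremum of the likelihood becomes $\Upsilon^2$, the value of $\eta$ is unchanged, and both normalizing constants equal $Z_\nu Z_{\nu'}$.

By symmetry, the signed measure at time $k$ gives mass zero to $D_k\times D_k$, so we may take $S=\{1,\dots,n\}$. With $\ell=(1-\alpha)n$ we have $\Gamma(S)=\Lambda_\eta(y_{0:n},\alpha)$. The first marginal of the final signed measure is $\sigma_n$, and Proposition 3 then gives (8). For $\eta\ge1$ the right-hand side of (8) is at least $1$, so there is nothing to prove.

## 3. Nonlinear state-space models

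Since Theorems 5 and 6 have the same statements as in [10], they can be used in the same way in applications. We illustrate the hypotheses on a Gaussian instance of the models considered there. Nothing in this section is needed for the theorems.

On $\mathsf X=\mathsf Y=\mathbb R^p$, let

$$
X_k=f(X_{k-1})+\zeta_k,\qquad Y_k=X_k+\xi_k,
$$

where $f$ is $a$-Lipschitz for some $a\ge0$. The noises are independent, with laws $\mathcal N(0,s^2I)$ and $\mathcal N(0,t^2I)$ for arbitrary $s,t>0$.

Let $\mathsf C(y)$ be the ball of radius $\Delta>0$ about $y$. If $x\in\mathsf C(y)$ and $x'\in\mathsf C(y')$, then $|x'-f(x)|\le(1+a)\Delta+|y'-f(y)|$. So (1) holds with Lebesgue measure and

$$
\varepsilon^+_{\mathsf C}=(2\pi s^2)^{-p/2},\qquad
\varepsilon^-_{\mathsf C}(y,y')=\varepsilon^+_{\mathsf C}\exp\Big(-\frac{\big((1+a)\Delta+|y'-f(y)|\big)^2}{2s^2}\Big).
$$

Assumption (H1) is clear, and (H2) holds on taking $\Delta$ large. The functions $\Upsilon$ and $\Psi_{\mathsf C}$ are positive constants, which gives (5) and (6).

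Put $U_k=|Y_k-f(Y_{k-1})|$, and suppose that $\limsup_n n^{-1}\sum_{k=1}^nU_k^2<K$ a.s. for some constant $K$. For observations generated by the model, this follows from the law of large numbers, because $U_k\le|\zeta_k|+|\xi_k|+a|\xi_{k-1}|$.

Condition (4) is then immediate. For large $n$, at most $\alpha n/2$ of the indices $k\le n$ have $U_k^2>2K/\alpha$. At the other indices, $\rho_\eta(Y_{k-1},Y_k)$ is at most a constant $\theta<1$. Thus $\Lambda_\eta(Y_{0:n},\alpha)\le\theta^{\alpha n/2}$, which gives (7). Since $Q$ has a positive density, Theorem 5 applies to every pair $\nu,\nu'$.

## 4. Proofs of Propositions 2 and 3

*Proof of Proposition 2.* Let

$$
m_k(dx')=\varepsilon^-_{\mathsf C_\eta}(y_{k-1},y_k)\,\mathbf 1_{D_k}(x')\,g_k(x')\,\lambda_{y_{k-1},y_k}(dx'),
$$

where $\lambda_{y_{k-1},y_k}$ is the measure attached to $\mathsf C_\eta$. For $x\in D_{k-1}$, condition (1) gives

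$$
(1-\kappa_k)\,\mathbf 1_{D_k}(x')\,L_k(x,dx')\le m_k(dx')\le L_k(x,dx').
\tag{9}
$$

In particular $m_k$ is finite, since $D_{k-1}$ is nonempty by (H2) and $\eta<1$. Define

$$
K_k(x,\cdot)=
\begin{cases}
L_k(x,\cdot)-\mathbf 1_{D_{k-1}}(x)\,m_k,&k\in S,\\
L_k(x,\cdot),&k\notin S.
\end{cases}
$$

By (9), every $K_k$ is a nonnegative kernel with $K_k\le L_k$. For $k\in S$, we also have $K_k\le\kappa_kL_k$ on $D_{k-1}\times D_k$.

For $k\in S$, the sign assumption gives

$$
\sigma_k=\sigma_{k-1}K_k+\sigma_{k-1}(D_{k-1})\,m_k\le\sigma_{k-1}K_k .
$$

For $k\notin S$ we have $\sigma_k=\sigma_{k-1}K_k$. Nonnegative kernels preserve the order of signed measures, so

$$
\sigma_n\le\sigma_0K_1\cdots K_n\le Z_\nu^{-1}(g_0\nu)K_1\cdots K_n .
$$

Since $\sigma_n(\mathsf X)=0$, we have $\|\sigma_n\|_{\mathrm{TV}}=\sup_A\sigma_n(A)$. This is at most the total mass of the positive measure on the right. By the upper bounds on the $K_k$, that mass is at most

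$$
Z_\nu^{-1}\,\mathbb E_\nu\Big[\prod_{k=0}^ng_k(X_k)\prod_{k\in J}\kappa_k\Big].\qquad∎
$$

*Proof of Proposition 3.* In the expectation defining $Z_\nu$, keep only the paths with $X_k\in\mathsf C(y_k)$ for $1\le k\le n$. Integrate out $X_n,X_{n-1},\dots,X_2$ in turn. By (1), the integral over $X_k$ is at least $(\varepsilon^-_{\mathsf C}\Psi_{\mathsf C})(y_{k-1},y_k)$. The remaining integral over $(X_0,X_1)$ is $\Phi_{\nu,\mathsf C}(y_0,y_1)$. ∎
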